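# On the Arithmetic of Structure Constants of Rational Conformal Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure constants of a non-diagonal rational conformal theory are compared with those of the diagonal theory carrying the same right-moving labels. For any strongly rational chiral algebra whose modules have rational bases, the ratios are shown to obey quadratic equations with *rational* coefficients. The Galois group therefore permutes the theories with a given partition function. In all minimal models and $\widehat{sl}(2)$ WZW models, every such ratio is the square root of a rational number, whatever the spins of the fields. A selection rule follows, which accounts for the one zero of the $E_8$ operator algebra that was unexplained. At higher rank, rationality is proved for infinite families of conformal embeddings and is shown to fail for $\widehat{sl}(3)$ at level 9.

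## 1. Introduction

The structure constants $C_{abc}$ of the diagonal minimal models and $\widehat{sl}(2)$ WZW models are built from values of the Gamma function at rational points [1,2]. Those of the $D$ and $E$ theories were first obtained one model at a time. Petkova and Zuber [3], who review this early work, found that for fields of spin zero they are summarized by

$$
\frac{D_{(aa)(bb)(cc)}}{C_{abc}}=M_{ab}^{\ c}=\sum_\alpha \frac{\psi^{(a)}_\alpha\psi^{(b)}_\alpha\psi^{(c)*}_\alpha}{\psi^{(1)}_\alpha}. \tag{1.1}
$$

The $\psi^{(a)}$ are the orthonormal eigenvectors of the Dynkin diagram, and the $M$'s define Pasquier's algebra [4]. They also saw from their tables that every $M$ is the square root of a rational number. Rehren, Stanev and Todorov [5] met the same rationality in computations for $E_6$ and $E_8$.

Formula (1.1) has since been derived from boundary conditions and extended to other chiral algebras [6], and all structure constants have been expressed in categorical terms [7]. Explicit formulae for the exceptional minimal models have recently been inferred from the numerical bootstrap [8,9]. To our knowledge, the rationality has remained an observation on computed cases. It is not visible in (1.1), where Galois conjugation moves the vector $\psi^{(1)}$ in the denominator.

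This paper finds its origin and extends it to fields with spin and to other chiral algebras. For three fields $I=(i,\bar\imath)$, $J=(j,\bar\jmath)$, $K=(k,\bar k)$ there are two diagonal constants to compare with. It is customary to divide by their geometric mean. We divide by only one of them and write

$$
D_{IJ}^K=E_{IJ}^K\;C_{\bar\imath\bar\jmath}^{\bar k}. \tag{1.2}
$$

In general $E_{IJ}^K$ is a matrix. Our main result is that *the locality equations for $E$ are equivalent to equations with rational coefficients*. It has three consequences.

- The $E$'s are algebraic numbers in a suitable basis of fields. Their Galois conjugates define theories with the same chiral algebra and the same spectrum.
- In every minimal model, unitary or not, and every $\widehat{sl}(2)$ model,
$$
\big(D_{IJ}^K/C_{ij}^{k}\big)^2\in\mathbb Q,\qquad \big(D_{IJ}^K/C_{\bar\imath\bar\jmath}^{\bar k}\big)^2\in\mathbb Q, \tag{1.3}
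$$
for all spins. This forces the vanishing that was left unexplained in [8].
- At higher rank, the numbers $|M_{ab}^{\ c}|^2$, summed over degenerate exponents, have degree at most the number of theories sharing the partition function. They need not be rational.

This Galois action differs from the familiar one on modular data [10], which changes the conformal weights. Here the weights and the fusing matrices stay fixed. Two earlier ideas are close to ours. Diagonal and non-diagonal monodromy invariants are compared in [5,11]. Godfard [12] used rigidity to show that the connections on conformal blocks are defined over number fields. Our key lemma is an elementary instance of the Riemann–Hilbert correspondence.

Section 2 contains the general result. Section 3 applies it to the $ADE$ theories and section 4 to higher rank; they may be read independently. Section 5 lists open questions. Uniqueness statements and Gamma function computations are collected in three appendices.

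## 2. The locality equations over the rationals

### 2.1. Conventions and normalizations

Let $V$ be a strongly rational vertex operator algebra, that is, simple, self-dual, of CFT type, rational and $C_2$-cofinite. Its irreducible modules $H_a$ have rational weights $\Delta_a$. We write $H_1=V$, and $a^*$ for the conjugate of $a$. We assume throughout:

**(Q)** Every $H_a$ has a basis of $L_0$ eigenvectors in which the modes of the basis vectors of $V$ have rational matrices. The vacuum and the stress tensor are rational combinations of basis vectors.

This holds for the minimal Virasoro algebras and, with Chevalley generators, for all affine algebras at positive integer level. Indeed their modules are quotients of highest weight modules by the kernel of a form with rational coefficients.

We shall use the following remark twice. A finite-dimensional space of complex arrays that is stable under all automorphisms of the field $\mathbb C$ has a basis of rational arrays. This is because its reduced echelon basis is unique, hence fixed by every automorphism.

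Let $\mathcal V_{ab}^c$ be the space of chiral vertex operators $\mathcal Y(u,x)$, with $u\in H_a$, from $H_b$ to $H_c$. Each has the form $x^\delta\mathcal Y_0(u,x)$, where $\delta=\Delta_c-\Delta_a-\Delta_b$ and $\mathcal Y_0$ contains only integer powers of $x$. The conditions on the matrix elements of $\mathcal Y_0$ are linear with rational coefficients. So $\mathcal V_{ab}^c$ has a basis with rational matrix elements, and *all matrices below refer to such bases*. The exchange map $\omega:\mathcal V_{ab}^c\to\mathcal V_{ba}^c$,

$$
(\omega\mathcal Y)(v,x)u=x^\delta e^{xL_{-1}}\mathcal Y_0(u,-x)v, \tag{2.1}
$$

is then an invertible rational matrix.

For external labels $i,j,k,l$ put

$$
\mathcal S=\bigoplus_f\mathcal V_{if}^l\otimes\mathcal V_{jk}^f,\qquad \mathcal T=\bigoplus_t\mathcal V_{tk}^l\otimes\mathcal V_{ij}^t .
$$

Their elements define the $s$-channel and $t$-channel blocks

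$$
\langle w',\mathcal Y_1(u,1)\mathcal Y_2(v,z)w\rangle,\qquad \langle w',\mathcal Y_3(\mathcal Y_4(u,1-z)v,z)w\rangle, \tag{2.2}
$$

regarded as functions of $z$ and of the four states. We need the following known facts [13].

- The series converge for $0<|z|<1$ and $0<|1-z|<|z|$ respectively. They continue analytically along every path in $\mathbb C\setminus\{0,1\}$.
- A non-zero element of $\mathcal S$ or $\mathcal T$ gives a non-zero block. The two channels span the same space on $0<z<1$, which defines the invertible fusing matrix $\mathsf F:\mathcal S\to\mathcal T$.
- Near $z=\infty$ this space has a basis of crossed-channel blocks. Each is a rational power of $z$ times a function meromorphic at infinity.

Take basis vectors for the states and for the vertex operators. The first series in (2.2) is then $z^{\Delta_f-\Delta_j-\Delta_k}$ times a Laurent series in $z$ with rational coefficients. The second is a sum of terms $(1-z)^{\Delta_t-\Delta_i-\Delta_j+n}z^{r-n}$, with $r\in\mathbb Q$ and rational coefficients. By the binomial formula, it is $(1-z)^{\Delta_t-\Delta_i-\Delta_j}$ times a Laurent series in $1-z$ with rational coefficients.

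### 2.2. Locality and the ratios $E$

A theory has finitely many primary fields $I$. The field $I$ spans $H_i\otimes H_{\bar\imath^*}$ and has integer spin $s_I=\Delta_i-\Delta_{\bar\imath}$. Let $Z_{i\bar\imath}$ be the number of fields with given labels. We require $Z_{11}=1$ and call that field $\mathbf 1$.

A tilde will denote the right-moving objects, so that $\tilde{\mathcal V}_{ab}^c=\mathcal V_{a^*b^*}^{c^*}$. A bar will denote *left-moving* objects evaluated on the barred labels. The structure constants are tensors $D_{IJ}^K\in\mathcal V_{ij}^k\otimes\tilde{\mathcal V}_{\bar\imath\bar\jmath}^{\bar k}$, which we view as linear maps from the dual of the second factor to the first.

The axioms are as follows [14]. The field $\mathbf 1$ acts by the module vertex operators, and the matrix $(D_{IJ}^{\mathbf 1})$ is invertible. Moreover

$$
D_{JI}^K=(-1)^{s_I+s_J+s_K}\,\omega\,D_{IJ}^K\,\tilde\omega^{\mathsf T}, \tag{2.3}
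$$

$$
\mathsf F\Big(\sum_FD_{IF}^L\otimes D_{JK}^F\Big)\tilde{\mathsf F}^{\mathsf T}=\sum_TD_{TK}^L\otimes D_{IJ}^T . \tag{2.4}
$$

Two theories are identified if they differ by a linear redefinition of fields with equal labels, fixing $\mathbf 1$.

We use two further known results.

- There is a diagonal theory, with $Z_{a\bar a}=\delta_{a\bar a}$, whose constants $C_{ab}^c$ are invertible maps [14].
- The theories with modular invariant $Z$ correspond bijectively to the indecomposable module categories over the category of $V$-modules [15], and these are finite in number [16].

We write $n(Z)$ for the number of theories with a given modular invariant $Z$.

Equation (1.2) now defines a linear map $E_{IJ}^K:\mathcal V_{\bar\imath\bar\jmath}^{\bar k}\to\mathcal V_{ij}^k$. By an *invariant* we mean a polynomial with rational coefficients, in the entries of the $E$'s and of the inverse of $(E_{IJ}^{\mathbf 1})$, that is unchanged by field redefinitions. We shall prove the following.

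**a)** *The axioms are equivalent to the invertibility of $(E_{IJ}^{\mathbf 1})$ together with finitely many equations for the entries of the $E$'s, of degree at most two and with rational coefficients. Hence, for every automorphism $\sigma$ of $\mathbb C$, the constants*

$$
(D^\sigma)_{IJ}^K=\sigma(E_{IJ}^K)\,C_{\bar\imath\bar\jmath}^{\bar k} \tag{2.5}
$$

*define a theory with the same $Z$.*

**b)** *Let $Z$ be modular invariant. Each theory with spectrum $Z$ has a basis of fields in which the entries of all $E$'s are algebraic, and ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes these theories. The invariants of any one of them generate a number field of degree at most $n(Z)$.*

**c)** *Suppose in addition that $n(Z)=1$, that all labels are self-conjugate and that $Z_{a\bar a}\le1$. Normalize the fields by $E_{II}^{\mathbf 1}=\pm1$. Then there are non-zero rational numbers $r_I$, one for each field, such that $E_{IJ}^K/\sqrt{r_Ir_Jr_K}$ is a rational matrix.*

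### 2.3. Elimination of the fusing matrices

Divide each axiom by the same axiom for the diagonal theory with the barred labels. The condition on $\mathbf 1$ says that $E_{\mathbf 1I}^J=\delta_I^J$. Equation (2.3) becomes

$$
E_{JI}^K=(-1)^{s_I+s_J+s_K}\,\omega\,E_{IJ}^K\,\bar\omega^{-1}.
$$

Both conditions are rational. In (2.4) the right-moving matrix $\tilde{\mathsf F}$ cancels, and we are left with

$$
\mathsf F\,X=Y\,\bar{\mathsf F},\qquad X=\sum_FE_{IF}^L\otimes E_{JK}^F,\qquad Y=\sum_TE_{TK}^L\otimes E_{IJ}^T . \tag{2.6}
$$

Since the spins are integers, $X$ connects only blocks whose exponents at $z=0$ differ by an integer. The same holds for $Y$ at $z=1$. Call any pair of matrices with this property *admissible*.

The entries of $\mathsf F$ and $\bar{\mathsf F}$ are not rational. Nevertheless the following holds.

**Lemma.** *If an admissible pair $(X,Y)$ satisfies $\mathsf FX=Y\bar{\mathsf F}$, so does $(\sigma X,\sigma Y)$, for every automorphism $\sigma$ of $\mathbb C$.*

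To prove it, we may assume that $\mathcal S$ and $\bar{\mathcal S}$ are non-zero. Consider the operations "evaluate a block on four basis states and differentiate $m$ times". Their values at $z=1/2$ separate the blocks. We can thus choose $\dim\mathcal S$ of them so that the square matrix $\Phi_0(z)$ of their values on the basis of $\mathcal S$ has a determinant that does not vanish identically. Let $\Phi_1(z)$ be the matrix of the same operations on the basis of $\mathcal T$. By sect. 2.1,

$$
\Phi_0=\Phi_1\mathsf F,\qquad \Phi_0=U_0\,z^{\Lambda_0},\qquad \Phi_1=U_1\,(1-z)^{\Lambda_1}. \tag{2.7}
$$

Here $\Lambda_0,\Lambda_1$ are the diagonal matrices of exponents. The matrices $U_0,U_1$ and their inverses are convergent Laurent series with rational coefficients, in $z$ and $1-z$ respectively.

Make the same construction for the barred labels and put

$$
\begin{aligned}
R_0&=\Phi_0X\bar\Phi_0^{-1}=U_0\,\big(z^{\Lambda_0}Xz^{-\bar\Lambda_0}\big)\,\bar U_0^{-1},\\
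R_1&=\Phi_1Y\bar\Phi_1^{-1}=U_1\,\big((1-z)^{\Lambda_1}Y(1-z)^{-\bar\Lambda_1}\big)\,\bar U_1^{-1}.
\end{aligned} \tag{2.8}
$$

By admissibility, $R_0$ is a Laurent series at $0$ and $R_1$ is a Laurent series at $1$. Their coefficients are rational linear combinations of the entries of $X$ and $Y$.

By (2.7), $R_0=\Phi_1\,\mathsf FX\bar{\mathsf F}^{-1}\,\bar\Phi_1^{-1}$ on $0<z<1$. The equation $\mathsf FX=Y\bar{\mathsf F}$ therefore holds if and only if $R_0=R_1$ on that interval.

Suppose that it holds, and call this common function $R$. It continues meromorphically along every path in $\mathbb C\setminus\{0,1\}$, and it is unchanged by the loops around $0$ and $1$. So it is single-valued and meromorphic on $\mathbb C$. Near infinity, $\Phi_0$ and $\bar\Phi_0^{-1}$ are meromorphic in some root of $1/z$. The single-valued function $R$ is then meromorphic there as well. Hence $R$ is a matrix of rational functions.

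Apply $\sigma$ to the coefficients of these rational functions. The result is a rational matrix $R^\sigma$, whose expansions at $0$ and $1$ are obtained by applying $\sigma$ to the coefficients of $R_0$ and $R_1$. These are the series (2.8) formed with $\sigma X$ and $\sigma Y$. Being expansions of one rational function, they agree on $0<z<1$. Thus $\mathsf F\,\sigma(X)=\sigma(Y)\,\bar{\mathsf F}$. q.e.d.

By the remark of sect. 2.1, the admissible solutions of $\mathsf FX=Y\bar{\mathsf F}$ form a subspace defined by rational linear equations. Substituting the quadratic expressions (2.6) for $X$ and $Y$ proves a). Neither unitarity nor modular invariance has been used.

### 2.4. Conjugate theories

Adjoin the inverse of $(E_{IJ}^{\mathbf 1})$ to the unknowns. By a), the solutions with spectrum $Z$ form an affine variety defined over $\mathbb Q$. It is the union of $n(Z)$ orbits of the group of field redefinitions, which is a product of general linear groups.

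The union of the orbits that contain an algebraic point is a constructible set defined over $\overline{\mathbb Q}$. Its complement has no algebraic point, so it is empty by the Nullstellensatz. Every theory thus has an algebraic representative.

The Galois group maps orbits to orbits. The stabilizer of an orbit has index at most $n(Z)$ and fixes the value of every invariant on that orbit. This proves b).

Under the hypotheses of c), $\sigma(E)$ differs from $E$ by a rescaling of the fields. The normalization of $E_{II}^{\mathbf 1}$ forces this rescaling to consist of signs:

$$
\sigma(E_{IJ}^K)=\epsilon_I\epsilon_J\epsilon_K\,E_{IJ}^K . \tag{2.9}
$$

The entries of $E$ therefore have rational squares, and they generate a finite Galois extension $\mathbb K$ of $\mathbb Q$.

The sign changes form a vector space over $\mathbb F_2$. Choose a complement to the subspace that leaves $E$ unchanged. For each $\sigma$ there is a unique $\epsilon(\sigma)$ in this complement satisfying (2.9). By uniqueness, each $\epsilon_I$ is a character of ${\rm Gal}(\mathbb K/\mathbb Q)$ with values $\pm1$. So $\epsilon_I(\sigma)=\sigma(\sqrt{r_I})/\sqrt{r_I}$ for some rational $r_I$. Then $E_{IJ}^K/\sqrt{r_Ir_Jr_K}$ is fixed by every $\sigma$, which proves c).

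## 3. The $ADE$ theories

### 3.1. Fields of arbitrary spin

Let $V$ be $\widehat{sl}(2)$ at level $h-2$, or the minimal Virasoro algebra with $c=1-6(p-h)^2/ph$. Non-diagonal invariants [17] require $h$ or $p$ to be even, so we take $h$ even and $p$ odd. We choose Kac labels $(s,s')$ with $s'$ odd. Fields with $s'=1$ are called *thermal* and are labelled by $s$ alone.

All labels are self-conjugate, and the spaces $\mathcal V_{ab}^c$ have dimension at most one. The usual structure constants refer to vertex operators normalized on primary states, with the usual monomials in the isospin variables for $\widehat{sl}(2)$. These are rational bases. We set $D_{II}^{\mathbf 1}=\pm1$ and $C_{aa}^1=1$.

Appendix A shows that $n(Z)=1$. It also shows that the proof of c) covers the doubled scalars of the $D_{\rm even}$ series, taken with definite $\mathbb Z_2$ parity. Apply c) to the theory and to its mirror image. We obtain non-zero rational numbers $r_I,r'_I$ such that, for all triples of fields,

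$$
D_{IJ}^K\in\sqrt{r_Ir_Jr_K}\;\mathbb Q\;C_{\bar\imath\bar\jmath}^{\bar k},\qquad
D_{IJ}^K\in\sqrt{r'_Ir'_Jr'_K}\;\mathbb Q\;C_{ij}^{k}. \tag{3.1}
$$

This contains (1.3). For scalars it proves the rationality of $M^2$ without computing any $M$.

Consider next the customary relative constants $d$, defined by $d^2=(D_{IJ}^K)^2/(C_{ij}^kC_{\bar\imath\bar\jmath}^{\bar k})$. Multiplying the two statements in (3.1) gives

$$
d^4\in\mathbb Q . \tag{3.2}
$$

For thermal fields, the algebras with different $p$ and the $\widehat{sl}(2)$ theory are related by Galois conjugation *of the fusing and braiding matrices* (Appendix A). The quantity $d^4$ does not depend on how the vertex operators are normalized, so this conjugation carries it along. Being rational, *it is independent of $p$*. This proves the $p$-independence of $|d|$ found numerically in [9]. In particular the same thermal couplings vanish for all $p$.

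Dividing the two statements in (3.1) instead gives a selection rule:

$$
D_{IJ}^K\neq0\quad\Longrightarrow\quad \big(C_{ij}^k/C_{\bar\imath\bar\jmath}^{\bar k}\big)^2\in\mathbb Q . \tag{3.3}
$$

A non-zero coupling of fields with spin thus implies an identity between Gamma functions.

### 3.2. Two exceptional cases

**Case $E_7$.** Take three copies of the field $(3,9)$ in the WZW model with $h=18$. According to [3], $d^2=\sqrt2$ for this coupling. Appendix B gives $C_{999}^2=32\,C_{333}^2$, as (3.3) requires. Hence

$$
D^2=8\,C_{333}^2=\tfrac14\,C_{999}^2 ,
$$

in agreement with (1.3). The fourth root of 2 in $d$ comes only from taking the geometric mean.

**Case $E_8$.** Nivesvivat and Ribault [8] explained all the vanishing couplings of the $E$-series minimal models except one, which they denote $C^{\rm even}_{13,13,13}$. In our labelling it is the coupling of the scalars $13,13,17$, or its image $17,17,17$ under the simple current. The zero also appears in the tables of [3]. We now derive it from (3.3), without solving any crossing equation.

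Consider the thermal fields $(13,7)$, $(13,7)$, $(17,7)$. If their coupling were non-zero for one $p$, it would be non-zero for all $p$. Then

$$
\rho(p)=C_{13,13,17}^2/C_{7,7,7}^2
$$

would be rational for every $p$ prime to 30. Appendix B shows that $\rho(17)\rho(19)\rho(23)\rho(31)$ is transcendental. So this coupling vanishes.

At level 28 the theory is the diagonal $\widehat G_2$ theory of level one. The non-trivial module of $\widehat G_2$ is $H_7\oplus H_{13}\oplus H_{17}\oplus H_{23}$. It has a single cubic coupling, with components $y_{ab}^c$ say. For fields in this block, $D_{IJ}^K$ is therefore a non-zero multiple of $y_{ij}^k\,y_{\bar\imath\bar\jmath}^{\bar k}$, which is the factorization noted in [3].

The component $y_{77}^7$ is non-zero, since on lowest states it is the cross product of the 7-dimensional representation of $G_2$. It follows that $y_{13,13}^{17}=0$. Every coupling with left or right labels $13,13,17$ then vanishes, including the scalar one. By Appendix A this holds for all $p$ and all second Kac labels.

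## 4. Higher rank

For fields with $\bar\imath=i$, the map $E_{IJ}^K$ is an endomorphism of $\mathcal V_{ij}^k$. The general form of (1.1) states that, in a suitable basis of these fields,

$$
M_{IJ}^K={\rm tr}\,E_{IJ}^K, \tag{4.1}
$$

where $M$ is built from the eigenvectors of the graph of boundary conditions [6]. Put $g_{IJ}=M_{IJ}^{\mathbf 1}$, with inverse $g^{IJ}$, and define

$$
m_{ab}^c=\sum M_{IJ}^K\,M_{I'J'}^{K'}\,g^{II'}g^{JJ'}g_{KK'} . \tag{4.2}
$$

Here $I,J,K$ run over the copies of the exponents $a,b,c$. By (4.1), $m_{ab}^c$ is an invariant. The basis dual to an orthonormal basis of eigenvectors is its complex conjugate, so $m_{ab}^c=\sum_{I,J,K}|M_{IJ}^K|^2$.

Statement b) now says that *for any affine algebra, any level and any modular invariant, the numbers $m_{ab}^c$ lie in a field of degree at most $n(Z)$*. They are rational whenever the partition function determines the theory. In that case a non-degenerate $|M_{ab}^{\ c}|$ is again the square root of a rational number.

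**Conformal embeddings.** Let a simple Lie algebra $\mathfrak g$ be a proper conformal subalgebra of $\mathfrak h=sl(U)$, $sp(U)$ or $so(U)$ at level one. In the orthogonal case assume $\dim U\ge7$ and $\dim U\ne8$. Let $Z$ be the spectrum of the diagonal $\mathfrak h$ theory. Appendix C proves:

**d)** *One has $n(Z)=1$, except possibly when $\mathfrak h=so(U)$, $\dim U$ is even and $U$ has a zero weight. In that case $n(Z)\le2$.*

All invariants are therefore rational, or at worst quadratic in the exceptional case. They are rational, for instance, for $\widehat{sl}(N)_{N\pm2}\subset\widehat{sl}(N(N\pm1)/2)_1$. They are also rational for $\widehat{\mathfrak g}_{h^\vee}\subset\widehat{so}(\mathfrak g)_1$ when $\mathfrak g$ has odd rank greater than one.

**Case $\widehat{sl}(3)_9\subset\widehat E_6$.** This example shows that the dependence on $n(Z)$ cannot be removed. Completeness of the eigenvectors gives

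$$
\mu=\sum_{a,b,c}m_{ab}^c=\sum_\alpha\big(\psi^{(1)}_\alpha\big)^{-2}. \tag{4.3}
$$

Two graphs realize this modular invariant [18,19]. The graph $\mathcal E_1^{(12)}$ belongs to the diagonal $\widehat E_6$ theory, and $\mathcal E_2^{(12)}$ is its $\mathbb Z_3$ orbifold. The numbers $36(2+\sqrt3)\,(\psi^{(1)}_\alpha)^2$ are as follows, with multiplicities in brackets.

| graph | | | | |
|---|---|---|---|---|
| $\mathcal E_1^{(12)}$ | $1\ [3]$ | $4+2\sqrt3\ [6]$ | $12+6\sqrt3\ [2]$ | $21+12\sqrt3\ [1]$ |
| $\mathcal E_2^{(12)}$ | $7+4\sqrt3\ [3]$ | $4+2\sqrt3\ [6]$ | $12+6\sqrt3\ [2]$ | $3\ [1]$ |

Substitution in (4.3) gives

$$
\mu\big(\mathcal E_1^{(12)}\big)=360+96\sqrt3,\qquad \mu\big(\mathcal E_2^{(12)}\big)=360-96\sqrt3 . \tag{4.4}
$$

So there is no orthonormal basis of eigenvectors in which all the $|M|^2$ are rational. Moreover, the conjugation (2.5) with $\sigma(\sqrt3)=-\sqrt3$ turns the diagonal $\widehat E_6$ theory into a *different* theory with the same spectrum, whose graph is $\mathcal E_2^{(12)}$. Evans and Pugh [19] had noticed that the spectral measures of the two graphs differ by the exchange of $2+\sqrt3$ and $2-\sqrt3$.

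## 5. Conclusions and questions

The rationality observed in [3,5] has two separate causes. The equations for the ratios (1.2) have rational coefficients, which is a general fact. The $ADE$ theories are determined by their partition functions, which is special. When the second property fails, the Galois group can act non-trivially on the set of theories.

Several questions remain. The argument gives no closed formula for the numbers $r_I$ or for the rational factors in (3.1). We have not decided when the two theories allowed in d) are conjugate, nor treated the embeddings into exceptional algebras systematically. Finally, the rule (3.3) relates products of Gamma functions, and a form of it adapted to higher fusion multiplicities would be useful.

## Appendix A. Uniqueness of the $ADE$ theories

For $\widehat{sl}(2)_{h-2}$, Ostrik [20] showed that there is exactly one indecomposable module category for each $ADE$ diagram with Coxeter number $h$. Different diagrams give different $Z$, so $n(Z)=1$.

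For the minimal models, uniqueness is known in the unitary case [21] and is conjectured for the whole $E$ series in [9]. It follows from Ostrik's theorem in the following way.

With $s'$ odd we have $(s,s')=(s,1)\times(1,s')$, and

$$
\Delta_{s,s'}-\Delta_{s,1}-\Delta_{1,s'}=-\tfrac12(s-1)(s'-1)\in\mathbb Z .
$$

The category of modules is therefore the product of the subcategory $\mathcal C_1$ of the $(s,1)$ and the subcategory $\mathcal C_2$ of the $(1,s')$.

A braided fusion category with the fusion rules of $\widehat{sl}(2)_{h-2}$ is a Temperley–Lieb–Jones category, with a parameter $A$ such that $A^4$ is a primitive $h$-th root of unity [22]. For even $h$, this forces $A$ to have order $4h$. All these categories are thus Galois conjugate, and $\mathcal C_1$ is conjugate to the category of $\widehat{sl}(2)_{h-2}$. The integer isospin part of such a category depends only on $A^4$. So $\mathcal C_2$ is conjugate to the integer isospin part of $\widehat{sl}(2)_{p-2}$.

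Conjugation preserves the classification of algebras. Hence $\mathcal C_1$ has exactly one theory for each diagram. For odd $p$, the category of $\widehat{sl}(2)_{p-2}$ is the product of its integer isospin part and a pointed factor, and it has only one theory. So $\mathcal C_2$ has only one theory as well.

The modular invariants are $Z^G_{s\bar s}\,\delta_{s'\bar s'}$, with $G$ a Dynkin diagram [17]. A theory $\mathcal A$ with this spectrum contains two subalgebras $\mathcal A_1$ and $\mathcal A_2$, formed by the fields with labels in $\mathcal C_1$ and in $\mathcal C_2$. Each is a theory for its factor, hence unique.

Multiplication is a homomorphism $\mathcal A_1\otimes\mathcal A_2\to\mathcal A$. Its source is simple, because the non-degenerate two-point function forces every non-zero ideal to contain the vacuum. Both sides have the same spectrum, so the map is an isomorphism. Thus $n(Z)=1$. It also follows that a coupling allowed by the fusion rules of the second labels vanishes exactly when its thermal counterpart does.

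The $D_{\rm even}$ theories have a $\mathbb Z_2$ symmetry $\theta$, under which one field of each doubled pair is even and the other is odd [3]. In this basis $\theta$ is a diagonal matrix of signs, so it is also a symmetry of $\sigma(E)$. An isomorphism from $\sigma(E)$ to $E$ carries $\theta$ to an involution in the symmetry group of the theory.

That group is the group of autoequivalences of the module category [23]. Here it is the symmetry group of the Dynkin diagram, $\mathbb Z_2$ or $S_3$, in which all involutions are conjugate. The isomorphism can therefore be chosen to commute with $\theta$. It is then diagonal, and (2.9) holds.

## Appendix B. Gamma function identities

Put $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. It satisfies

$$
\gamma(x)\gamma(1-x)=1,\qquad \gamma(x+1)=-x^2\gamma(x),\qquad \gamma(x)\gamma(x+\tfrac12)=2^{1-4x}\gamma(2x). \tag{B.1}
$$

Let $\gamma_m=\gamma(mp/h)$, $P(n)=\gamma_1\cdots\gamma_n$ and $u=(a+b+c-1)/2$. Write $\simeq$ for equality up to a non-zero rational factor. The diagonal constants of the thermal fields are [1]

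$$
C_{abc}^2\simeq\frac{\gamma_1}{\gamma_a\gamma_b\gamma_c}\left(\frac{P(u)P(u-a)P(u-b)P(u-c)}{P(a-1)P(b-1)P(c-1)}\right)^2 . \tag{B.2}
$$

For the WZW model, (B.2) holds as an equality with $p=1$ [2].

**Case $E_7$.** With $h=18$ and $p=1$ we have $P(13)=P(4)$ and $\gamma_9=1$. Hence

$$
C_{999}^2/C_{333}^2=\Big(\gamma_2^2\gamma_3\big/(\gamma_5\gamma_6\gamma_7\gamma_8)^2\Big)^3 .
$$

The duplication formula gives $\gamma_2=2^{5/9}\gamma_4\gamma_7$, $\gamma_4=2^{1/9}\gamma_5\gamma_8$ and $\gamma_3=2^{1/3}\gamma_6^2$. The ratio is therefore $2^5$.

**Case $E_8$.** With $h=30$ we have $P(21)\simeq P(8)$, $P(16)\simeq P(13)$ and $\gamma_{17}\simeq\gamma_{13}^{-1}$. Hence

$$
C_{13,13,17}^2\simeq\frac{\gamma_1P(4)^2}{\gamma_{13}^3(\gamma_9\gamma_{10}\gamma_{11}\gamma_{12})^6},\qquad
C_{777}^2\simeq\frac{\gamma_1P(10)^2}{\gamma_7^3(\gamma_4\gamma_5\gamma_6)^6},
$$

so that

$$
\rho(p)\simeq\gamma_4^6\,\gamma_5^4\,\gamma_6^4\,\gamma_7\,\gamma_8^{-2}\,\gamma_9^{-8}\,\gamma_{10}^{-8}\,\gamma_{11}^{-6}\,\gamma_{12}^{-6}\,\gamma_{13}^{-3}. \tag{B.3}
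$$

Let $N_m$ be the product of $\gamma_m$ over $p=31,17,19,23$. Modulo 15, these values of $p$ form the subgroup $\{1,2,4,8\}$. There are three kinds of $m$ in (B.3).

- For $m=5,6,9,10,12$, the four residues $mp$ modulo 30 form two pairs of opposite residues. So $N_m$ is rational by (B.1).
- For $m=7,11,13$, duplication writes $\gamma_m$ as an algebraic multiple of $\gamma(mp/15)/\gamma(m'/15)$, with $2m'\equiv mp$ modulo 15. As $p$ varies, $mp$ and $m'$ run through the same coset of the subgroup. So $N_m$ is algebraic.
- For $m=4,8$ we get $N_m\simeq\Omega$, where $\Omega=\gamma(\frac1{15})\gamma(\frac2{15})\gamma(\frac4{15})\gamma(\frac8{15})$.

The product of the four values of $\rho$ is thus a non-zero algebraic multiple of $\Omega^4$.

Now $\Omega=\prod_{m=1}^{14}\Gamma(m/15)^{\chi(m)}$, where $\chi$ is the quadratic character of $\mathbb Q(\sqrt{-15})$. This field has class number 2. Let $\varpi$ be a non-zero period of an elliptic curve over $\overline{\mathbb Q}$ with complex multiplication by it. The Chowla–Selberg formula [24] states that $\varpi$ is an algebraic multiple of $\sqrt\pi\,\Omega^{1/4}$. By Chudnovsky's theorem [25], $\varpi$ and $\pi$ are algebraically independent. Hence $\Omega$ is transcendental.

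## Appendix C. Theories attached to a conformal embedding

We prove d). Let $\iota:\mathfrak g\to\mathfrak h$ be the embedding and $W$ the level one vertex algebra of $\mathfrak h$. Let $\mathcal A'$ be any theory with spectrum $Z$.

**(i) The chiral algebras.** The holomorphic fields of $\mathcal A'$ form a strongly rational extension $W'$ of $V$ [26], isomorphic to $W$ as a $V$-module. Its currents form a reductive Lie algebra $\mathfrak h'$ that acts integrably [27].

Only multiples of the vacuum commute with $V$, because $V$ contains the stress tensor. Hence $\mathfrak h'$ is semisimple, $\mathfrak g$ projects non-trivially to each of its simple ideals, and the two Sugawara tensors coincide.

Let $\ell_i$ be the levels of these projections and $c(\ell)=\ell\dim\mathfrak g/(\ell+h^\vee)$. Comparing central charges gives $c(\sum\ell_i)\ge\sum c(\ell_i)$. As $c$ is strictly subadditive, $\mathfrak h'$ is simple. Since it has a proper conformal subalgebra, its level is one [28].

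The dimension and central charge of $\mathfrak h'$ are those of $\mathfrak h$, so the dual Coxeter numbers also agree. These data determine a simple Lie algebra. Indeed, for dual Coxeter number $g$ the classical dimensions are $g^2-1$, $(g+1)(g+2)/2$ and $(g-1)(2g-1)$. They coincide only for the low rank isomorphisms, and they differ from the dimension of the exceptional algebra with the same $g$. Comparing characters, we get $W'\cong W$. The same holds for the antiholomorphic fields.

**(ii) The pairing of sectors.** The theory $\mathcal A'$ is now specified by two embeddings $\iota',\iota''$ of $\mathfrak g$ in $\mathfrak h$ and a braided autoequivalence $\phi$ of the category of $W$-modules [29]. Equality of partition functions at real $q$ gives $\sum_\lambda\chi_\lambda\chi_{\phi(\lambda)}=\sum_\lambda\chi_\lambda^2$. Hence $\sum_\lambda(\chi_\lambda-\chi_{\phi(\lambda)})^2=0$, and $\phi$ preserves conformal weights.

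The level one weights are:

- $j(n-j)/2n$ for $sl(n)$;
- $j(2n+2-j)/4(n+2)$ for $sp(2n)$;
- $0$, $1/2$ and $n/16$ for $so(n)$.

So $\phi$ acts on simple objects as a diagram automorphism. These categories are pointed or of Temperley–Lieb–Jones type, and their braided autoequivalences are determined by the action on simple objects. We may therefore absorb $\phi$ into $\iota''$.

**(iii) The embeddings.** Let $\Delta_U$ be the weight of the defining representation. The states of weights $(\Delta_U,\Delta_U)$ form $U\otimes U$ for $sp$ and $so$, and $(U\otimes U^*)\oplus(U^*\otimes U)$ for $sl$. In the last case $U$ is irreducible under $\mathfrak g$, since $\mathfrak g$ has trivial centralizer. The spectrum thus shows that $\iota'$ and $\iota''$ give the same $\mathfrak g$-module $U$ as $\iota$, up to duality. Each of them is therefore related to $\iota$ by an automorphism of $\mathfrak h$.

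Inner automorphisms on either side do not change the theory, and neither does the same automorphism applied on both sides. So $\mathcal A'$ is determined by an element $\alpha$ of ${\rm Out}(\mathfrak h)$, a group of order at most 2.

Suppose $\alpha\ne1$, and let $b_\lambda$ be the vector of branching multiplicities of the $W$-module $\lambda$. Equality of the traces of the two spectra gives $\sum_\lambda|b_\lambda-b_{\alpha(\lambda)}|^2=0$. There are two cases.

For $sl(U)$, this means that $U$ is self-dual under $\mathfrak g$. The invariant bilinear form defines an outer automorphism that fixes $\mathfrak g$ pointwise. So $\mathcal A'$ is the original theory.

For $so(U)$, it means that the two spinor representations have the same restriction to $\mathfrak g$. Their characters differ by $\prod_i(e^{\nu_i/2}-e^{-\nu_i/2})$, where $\pm\nu_i$ are the weights of $U$. This vanishes only if some weight is zero. q.e.d.
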